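\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ub}{\underline{b}}
\newcommand{\BB}{\mathbb{B}}

\title{Piezoelectric bodies of arbitrary shape with Preisach hysteresis:\\
existence of solutions and the limits of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
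\maketitle

\begin{abstract}
The Kaltenbacher--Krej\v{c}\'{\i} model of ferroelectric and ferroelastic hysteresis is known to be well-posed for beams and thin structures, where the Gauss law can be solved point by point. For Lipschitz continuous Preisach densities with suitable decay, we prove that the full three-dimensional system has a global solution in every bounded Lipschitz domain, for large data and without gradient regularization. The solution is unique if its rates are integrable in time with values in $L^\infty$. In general, uniqueness is false: we construct a distribution of free charges which produces two solutions, both bounded and infinitely differentiable in time with values in every $L^\gamma$, $\gamma<\infty$. We also determine the best Lipschitz constant for the inverse Preisach operator with a time dependent coefficient. It grows linearly, and not exponentially, with the coefficient.
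\end{abstract}

\section{Introduction}

Piezoelectric actuators and energy harvesters work at field strengths at which hysteresis cannot be neglected, and the fields inside them are seldom one-dimensional. Their description therefore requires a hysteretic material law coupled with the momentum balance and the Gauss law in a three-dimensional body. Kaltenbacher and Krej\v{c}\'{\i} \cite{KK}, adapting a model of magnetostriction \cite{DKV}, proposed a law of this kind which is built on one scalar Preisach operator and obeys the second principle of thermodynamics. The existing analysis of this and related models follows three lines.
\begin{enumerate}
\item[(1)] \emph{Pointwise inversion of the Gauss law.} Existence and uniqueness are proved in \cite{KK} for a viscoelastic beam. They are extended there to cylinders under the assumption that the axial component of the unknown dielectric displacement is constant along the axis. In both cases the Gauss law reduces to a scalar equation $q+b(t)\calP[q]=w$, whose solution operator is shown to have the Lipschitz constant $\expe^{\bar bM}$. Here $0\le b\le\bar b$, and $M$ is a Lipschitz constant of $\calP$. Krej\v{c}\'{\i} and Monteiro extended the exponential bound to general parameter dependence \cite{KM1} and proved existence for a thermo-piezoelectric rod \cite{KM2}.
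\item[(2)] \emph{Regularized or essentially quadratic energies.} For three-dimensional models with internal variables, Mielke and Timofte \cite{MT} obtain compactness from a gradient term in the energy. The results of Alber and Kraynyukova \cite{AK} and Mielke and Theil \cite{MTh} need no such term, but they require the energy to be smooth on $L^2(\Omega)$. For local energies this admits only quadratic densities, see the discussion in \cite{KN}.
\item[(3)] \emph{Generalized solutions.} For convex non-quadratic energies without gradient terms, Kraynyukova and Nesenenko \cite{KN} construct measure-valued solutions.
\end{enumerate}
We also mention Visintin's existence theory \cite{Vis} for hyperbolic equations in which the hysteresis operator acts on the scalar unknown itself. In the Gauss law it acts on a derivative of the unknown potential. The a priori estimates then give no compactness in space, and the Preisach operator is not monotone. Its Lipschitz estimate, which involves a supremum in time at each material point, does not combine with elliptic estimates, which hold at each fixed time.

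We show that the system of \cite{KK} nevertheless has a global solution in an arbitrary bounded Lipschitz domain, with the constitutive law satisfied pointwise (Theorem \ref{t:ex}). Sufficiently regular solutions are unique among all solutions (Theorem \ref{t:ws}). One would expect unconditional uniqueness, as for the beam, but this is false (Theorem \ref{t:non}). In comparison with \cite{KK}, we drop all geometric restrictions and the assumption on the unknown. We require more of the Preisach density, namely Lipschitz continuity and quadratic decay, and one time derivative of the electrical data. The counterexample uses volume charges, and we do not decide uniqueness in their absence.

The existence proof combines the relative energy method of Dafermos \cite{Daf} and DiPerna \cite{DiP} with a div--curl argument \cite{Mur}. Related quadratic functionals are used for rate independent uniqueness problems in \cite{MTh,BKS}, and the propagation of compactness by a differential inequality is familiar from compressible flow \cite{Lio}. What makes the method work here is a relative energy inequality for the Preisach operator whose error term involves the rate of only one of the two inputs. Gronwall's lemma can then be applied at each material point separately.

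Section \ref{s:model} recalls the model. In Section \ref{s:inv} we replace $\expe^{\bar bM}$ by the optimal constant, which is $1+\bar bM$ if $b$ is allowed to vanish. Section \ref{s:rel} contains the relative energy inequality, Section \ref{s:ex} the existence and uniqueness theorems, and Section \ref{s:non} the counterexample.

\section{The model}\label{s:model}

For $q\in W^{1,1}(0,T)$ and $r>0$, the output $\xi_r\in W^{1,1}(0,T)$ of the play operator is defined by
\begin{equation}\label{play}
\begin{aligned}
&|q-\xi_r|\le r,\qquad \dot\xi_r\,(q-\xi_r-z)\ge0\ \text{ a.e.\ for all }|z|\le r,\\
&\xi_r(0)=\max\{q(0)-r,\min\{0,q(0)+r\}\}.
\end{aligned}
\end{equation}
We put $\xi_0=q$. The mapping $q\mapsto\xi_r$ extends continuously to $C[0,T]$, whose norm we denote by $\|\cdot\|$. The following properties are standard \cite{BS,Kre}.
\begin{itemize}
\item[(P1)] $|\xi_r(t)-\xi_{r'}(t)|\le|r-r'|$, and $\xi_r=0$ for $r\ge\|q\|$.
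\item[(P2)] $\xi_r$ is nonincreasing on every interval where $\xi_r>q-r$, and nondecreasing on every interval where $\xi_r<q+r$.
\item[(P3)] If $q\in W^{1,1}(0,T)$, then $\dot\xi_r(t)\in\{0,\dot q(t)\}$ a.e.
\end{itemize}
Given a density $\psi\ge0$, put $g(r,v)=\int_0^v\psi(r,v')\dd v'$. The Preisach operator and its potential are
\[
\calP[q]=\int_0^\infty g(r,\xi_r)\dd r,\qquad
\calU[q]=\int_0^\infty\!\!\int_0^{\xi_r}v\,\psi(r,v)\dd v\dd r\ \ge0 .
\]
By \eqref{play}, they satisfy $q\frac{\dd}{\dd t}\calP[q]\ge\frac{\dd}{\dd t}\calU[q]$. In the examples we use the language of relays. A point $(r,v)$ with $v>0$ is \emph{on}, and contributes $\psi(r,v)$ to $\calP[q]$, when $\xi_r>v$. It is switched on when $q$ exceeds $v+r$, and off when $q$ falls to $v-r$. If $q(0)=0$, it is initially off. Points with $v<0$ behave symmetrically and contribute with the opposite sign.

The state variables are the strain $\eps=\nabla_su$, where $u$ is the displacement, and the electric field $E=\nabla\phi$. As in \cite[Section 5]{KK}, the stress, the dielectric displacement and the free energy are
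\begin{equation}\label{law}
\begin{aligned}
\sigma&=\nu\dot\eps+\bc\eps-\bfe E+\calU[q]f'(\eps),\\
D&=\bfe^T\eps+\kappa E+\calP[q]\,p,\qquad\qquad q=\frac{p\cdot E}{f(\eps)},\\
F&=\tfrac12\bc\eps:\eps+\tfrac12\kappa E\cdot E+f(\eps)\,\calU[q].
\end{aligned}
\end{equation}
Here $\nu>0$ is the viscosity and $p$ is a fixed unit vector. The material tensors $\bc,\bfe,\kappa$ are constant, with $\bc$ and $\kappa$ symmetric and positive definite. The function $f$ is a positive function of symmetric matrices, and $f'$ is its gradient. Since $p\cdot E=f(\eps)q$, every process satisfies
\begin{equation}\label{thermo}
\dot D\cdot E+\sigma:\dot\eps\ \ge\ \dot F,\qquad F\ge0 .
\end{equation}
With a mass density $\rho>0$, the balance laws are
\begin{equation}\label{balance}
\rho u_{tt}-\operatorname{div}\sigma=\text{body force},\qquad
\operatorname{div}D=\text{free charge}.
\end{equation}

\section{The optimal bound for the inverse Preisach operator}\label{s:inv}

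In this section we need only the assumption under which the exponential bound was proved in \cite{KK}.

\begin{hypothesis}\label{h:1}
We have $0\le\psi(r,v)\le\mu(r)$ a.e., where $\int_0^\infty\mu(r)\dd r=M<\infty$.
\end{hypothesis}

\begin{theorem}\label{t:inv}
Let Hypothesis \ref{h:1} hold, and let $b\in C[0,T]$ satisfy $0\le\ub\le b(t)\le\bar b$. If $q_i,w_i\in C[0,T]$ and $q_i+b\,\calP[q_i]=w_i$ for $i=1,2$, then
\begin{equation}\label{sharp}
\|q_1-q_2\|\le\big(1+\bar b\,\Phi(M)\big)\|w_1-w_2\|,\qquad
\Phi(y):=\int_0^y\expe^{-\ub z}\dd z .
\end{equation}
For all $M>0$ and $0\le\ub\le\bar b$, no smaller constant is valid for all such $\psi$ and $b$.
\end{theorem}

For $\ub=0$ the constant is $1+\bar bM$. For constant $b$ it is $2-\expe^{-bM}$, which refines the bound $2$ of Brokate and Visintin \cite{BV}.

Let $\xi^1_r,\xi^2_r$ correspond to $q_1,q_2$, and put $d(r,t)=\xi^1_r(t)-\xi^2_r(t)$. We call $(r,t)$, $r\ge0$, a \emph{contact point} if $\xi^1_r(t)=q_1(t)-r$ or $\xi^2_r(t)=q_2(t)+r$. Part (i) of the next lemma is a form of Brokate's observation, which also underlies the proofs in \cite{KK,KM1}.

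\begin{lemma}\label{l:contact}
{\rm(i)} If $(r,t)$ is a contact point and $0\le r'\le r$, then $(r',t)$ is a contact point and $d(r',t)\ge d(r,t)$.

{\rm(ii)} If $\{r\}\times J$ contains no contact point, where $J$ is an interval, then $\xi^1_r$ is nonincreasing and $\xi^2_r$ is nondecreasing on $J$.

{\rm(iii)} If $(r,0)$ is not a contact point, then $d(r,0)\le0$.
\end{lemma}

\begin{proof}
Suppose that $\xi^1_r(t)=q_1(t)-r$. Then (P1) forces $\xi^1_{r'}(t)=q_1(t)-r'=\xi^1_r(t)+r-r'$, while $\xi^2_{r'}(t)\le\xi^2_r(t)+r-r'$. The other type of contact is symmetric, and (i) follows. Part (ii) is (P2). In (iii), the initial condition in \eqref{play} gives $\xi^1_r(0)\le0\le\xi^2_r(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Adding an arbitrarily small multiple of $\expe^{-r}$ to $\mu$, we may assume $\mu>0$. Fix $\delta>\|w_1-w_2\|$ and put
\[
M(r)=\int_r^\infty\mu(r')\dd r',\qquad
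Y(r,t)=\int_r^\infty\big(g(r',\xi^1_{r'}(t))-g(r',\xi^2_{r'}(t))\big)\dd r' .
\]
We claim that $Y(r,t)\le\delta\Phi(M(r))$. Otherwise, since $Y$ vanishes for large $r$, the difference $Y(r,t)-\delta\Phi(M(r))$ has a positive maximum. Among the points where it is attained, choose $(r_0,t_0)$ with $t_0$ minimal. For $r>r_0$, maximality gives
\[
\int_{r_0}^r\mu(r')\,d(r',t_0)^+\dd r'\ \ge\ Y(r_0,t_0)-Y(r,t_0)\ \ge\
\delta\int_{r_0}^r\mu(r')\,\Phi'(M(r'))\dd r' .
\]
Dividing by $\int_{r_0}^r\mu$ and letting $r\downarrow r_0$, we obtain $d(r_0,t_0)\ge\delta\Phi'(M(r_0))>0$.

Suppose that $(r_0,t_0)$ is not a contact point. Then $t_0>0$ by Lemma \ref{l:contact}(iii). By continuity and part (i), there is no contact point with $r\ge r_0$ and $t$ close to $t_0$. By part (ii), $Y(r_0,\cdot)$ is nonincreasing near $t_0$, contrary to the minimality of $t_0$.

So $(r_0,t_0)$ is a contact point, and $d(r,t_0)\ge d(r_0,t_0)>0$ for $r\le r_0$. In particular, $Y(0,t_0)\ge Y(r_0,t_0)>0$, and
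\[
(w_1-w_2)(t_0)=d(0,t_0)+b(t_0)Y(0,t_0)\ge\delta\,(\Phi'+\ub\,\Phi)(M(r_0))=\delta .
\]
This contradiction proves the claim. Taking $r=0$ and interchanging the inputs, we get $\|\calP[q_1]-\calP[q_2]\|\le\delta\Phi(M)$, and \eqref{sharp} follows.

To prove optimality, fix $N\in\mathbb N$ and put $r_j=(N+1-j)(4+\bar bM)$ for $1\le j\le N+1$. Let $\psi=M/N$ on the sets
\[
A_j=\{(r,v):\ r_j<r<r_j+1,\ \ r_j+2<v+r<r_j+3\},\qquad 1\le j\le N,
\]
and $\psi=0$ elsewhere. Hypothesis \ref{h:1} holds. On $A_j$ we have $v>0$ and $-r_j<v-r<3-r_j$. Put
\[
d_j=(1+\ub M/N)^{-j},\qquad Y_j=\frac MN(d_1+\dots+d_j),\qquad\text{so that}\quad d_j+\ub Y_j=1 .
\]
We prescribe $q_1,q_2,b$ and define $w_i=q_i+b\calP[q_i]$. Start from $q_1=q_2=0$, $b=\ub$. In the $j$th step, $j=1,\dots,N$, raise both inputs to $r_j+2$, raise $q_1$ alone by $d_j$ and bring it back, and then lower both inputs to $-r_{j+1}$.

This step does not affect $A_i$ for $i<j$. It acts on $A_i$, $i>j$, in the same way for both inputs and leaves these sets off. It leaves a part of $A_j$ of area $d_j$ on for $q_1$ only. Hence $0\le w_1-w_2\le d_j+\ub Y_j=1$ during the step, and at its end $\calP[q_1]-\calP[q_2]=Y_j$.

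After the last step, keep $q_1=0$ and raise $q_2$ to $1+\ub Y_N$. Then raise $b$ to $\bar b$, keeping $q_2=1+bY_N$. Since $q_2\le1+\bar bM<r_N+2$, no relay switches, and $|w_1-w_2|\le1$. Thus $\|w_1-w_2\|=1$ and $\|q_1-q_2\|=1+\bar bY_N$. Finally, $Y_N\to\Phi(M)$ as $N\to\infty$.
\end{proof}

\section{Relative energy of two processes}\label{s:rel}

From now on we make the following assumptions.

\begin{hypothesis}\label{h:2}
There exists $\mu\in L^1(0,\infty)$, with integral $M$, such that
\begin{itemize}
\item[\rm(i)] $0\le\psi(r,v)\le\mu(r)(1+r+|v|)^{-2}$, and $(1+|v|)\psi\in L^1((0,\infty)\times\R)$;
\item[\rm(ii)] $|\psi(r,v)-\psi(r,v')|\le\mu(r)|v-v'|$.
\end{itemize}
Moreover, $f\ge f_0>0$, and $f'$ is bounded and Lipschitz continuous.
\end{hypothesis}

For example, every nonnegative Lipschitz density with bounded support is admissible. By (i), the operators $\calP$ and $\calU$ are bounded. In this section we work at one material point. We write $P=\calP[q]$ and $U=\calU[q]$, and $C$ denotes constants depending only on the material.

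\begin{lemma}\label{l:basic}
For processes $(\eps,E)$, $(\eps_i,E_i)$ of class $W^{1,2}(0,T)$ we have
\begin{gather}
|\dot D|\le C(|\dot\eps|+|\dot E|),\qquad
\dot D\cdot\dot E\ge\tfrac12\kappa\dot E\cdot\dot E-C|\dot\eps|^2\quad\text{a.e.},\label{rates}\\
|P_1-P_2|(t)+|U_1-U_2|(t)\le C\max_{[0,t]}\big(|\eps_1-\eps_2|+|E_1-E_2|\big).\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
By (P3) and $r+|\xi_r|\ge|q|$, we have $\dot P=\alpha\dot q$ with $0\le\alpha\le M(1+|q|)^{-2}$. With $f=f(\eps)$, we also have $p\cdot\dot E=f\dot q+q\dot f$. Hence $|\dot P|\le C(|\dot\eps|+|\dot E|)$ and
\[
\dot P\,p\cdot\dot E=\alpha(f\dot q^2+q\dot f\dot q)\ge-\frac{\alpha q^2\dot f^2}{4f}\ge-C|\dot\eps|^2 .
\]
This gives \eqref{rates}.

For \eqref{lip}, fix $r$ and $t$, and assume that $\xi^1_r(t)>\xi^2_r(t)$, the opposite case being symmetric. By Lemma \ref{l:contact}(ii),(iii), there is a last $\tau\le t$ such that $(r,\tau)$ is a contact point, and for one of the two signs
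\[
[\xi^2_r(t),\xi^1_r(t)]\subset[\xi^2_r(\tau),\xi^1_r(\tau)]\subset[q_2(\tau)\pm r,\,q_1(\tau)\pm r].
\]
Put $\Theta(y)=\int_0^y(1+|z|)^{-1}\dd z$. Since $(1+|v|)\psi(r,v)\le\mu(r)/(1+|v\mp r|)$, we get
\[
\int_{\xi^2_r(t)}^{\xi^1_r(t)}(1+|v|)\psi(r,v)\dd v\le\mu(r)\big(\Theta(q_1(\tau))-\Theta(q_2(\tau))\big).
\]
The function $(\eps,E)\mapsto\Theta(p\cdot E/f(\eps))$ has bounded gradient, so integration in $r$ yields \eqref{lip}.
\end{proof}

We now compare a process with a reference process, whose quantities carry a tilde. We write $\delta q=q-\tilde q$, $\delta P=P-\tilde P$, and so on. Define
\[
B=\int_0^\infty B_r\dd r,\qquad
B_r=\int_{\tilde\xi_r}^{\xi_r}(v-\tilde\xi_r)\,\psi(r,v)\dd v\ \ge0 .
\]

\begin{lemma}\label{l:B}
Let $q,\tilde q\in W^{1,1}(0,T)$ and $W:=\delta U-B-\tilde q\,\delta P$. Then
\begin{gather}
|\delta P|\le\sqrt{2MB},\qquad |W|\le\sqrt{2MB},\label{coer}\\
\dot B\le\delta\dot P\,\delta q+\frac M2\,|\dot{\tilde q}|\,|\delta q|^2\quad\text{a.e.}\label{key}
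\end{gather}
\end{lemma}

\begin{proof}
Put $\pi_r=g(r,\xi_r)-g(r,\tilde\xi_r)$. Then
\[
\pi_r^2=2\int_{\tilde\xi_r}^{\xi_r}\big(g(r,v)-g(r,\tilde\xi_r)\big)\psi(r,v)\dd v\le\frac{2\mu(r)}{(1+r)^2}\,B_r ,
\]
so that $\int_0^\infty(1+r)|\pi_r|\dd r\le\sqrt{2MB}$. As $\delta P=\int_0^\infty\pi_r\dd r$ and $W=\int_0^\infty(\tilde\xi_r-\tilde q)\pi_r\dd r$, this proves \eqref{coer}.

Next, we have
\[
\dot B_r=\psi(r,\xi_r)\,\dot\xi_r\,\delta\xi_r-\dot{\tilde\xi}_r\,\pi_r .
\]
Choosing $z=\tilde q-\tilde\xi_r$ in \eqref{play} gives $\dot\xi_r\delta\xi_r\le\dot\xi_r\delta q$. Symmetrically, $\dot{\tilde\xi}_r(\xi_r-\tilde\xi_r-\delta q)\ge0$. Since $g(r,\cdot)$ is nondecreasing, the latter inequality allows us to replace $\xi_r$ by $\tilde\xi_r+\delta q$ in $\pi_r$:
\[
-\dot{\tilde\xi}_r\,\pi_r\le-\dot{\tilde\xi}_r\big(g(r,\tilde\xi_r+\delta q)-g(r,\tilde\xi_r)\big)
\le-\psi(r,\tilde\xi_r)\,\dot{\tilde\xi}_r\,\delta q+\frac{\mu(r)}2|\dot{\tilde q}|\,|\delta q|^2 .
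\]
In the last step we used Hypothesis \ref{h:2}(ii) and (P3). Integration in $r$ gives \eqref{key}.
\end{proof}

The error term in \eqref{key} contains neither $\dot q$ nor past values of $\delta q$. The same structure persists for the coupled law.

\begin{proposition}\label{p:rel}
Let $(\eps,E)$ and $(\tilde\eps,\tilde E)$ be processes of class $W^{1,2}(0,T)$ with the same initial values, and let $k\ge1+\|\tilde q\|$ be a constant. Put $f=f(\eps)$, $K=M\sup|f'|^2/f_0$, and
\[
R=\tfrac12\bc\,\delta\eps:\delta\eps+\tfrac12\kappa\,\delta E\cdot\delta E+fB+\tilde q\,\delta f\,\delta P+Kk^2|\delta\eps|^2 .
\]
Then $R(0)=0$, $|\delta\eps|^2+|\delta E|^2+B\le CR$, and
\begin{equation}\label{rel}
\dot R\le H+Ck^4\big(1+|\dot{\tilde q}|+|\dot{\tilde\eps}|\big)R\quad\text{a.e.},\qquad
H:=\delta\dot D\cdot\delta E+\delta\sigma:\delta\dot\eps .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $R(0)=0$. The lower bound holds because $|\tilde q\,\delta f\,\delta P|\le\frac12f_0B+Kk^2|\delta\eps|^2$ by \eqref{coer}. Write $f'=f'(\eps)$ and $\delta f'=f'(\eps)-f'(\tilde\eps)$. We have
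\[
p\cdot\delta E=f\,\delta q+\tilde q\,\delta f,\qquad
\dot f=f':\delta\dot\eps+f':\dot{\tilde\eps},\qquad
\delta\dot f=f':\delta\dot\eps+\delta f':\dot{\tilde\eps}.
\]
The terms containing $\bfe$ cancel in $H$, so that
\[
H=\frac{\dd}{\dd t}\Big(\tfrac12\bc\,\delta\eps:\delta\eps+\tfrac12\kappa\,\delta E\cdot\delta E\Big)
+\nu|\delta\dot\eps|^2+\delta\dot P\,(f\delta q+\tilde q\,\delta f)
+(\delta U f'+\tilde U\delta f'):\delta\dot\eps .
\]
Differentiating $R$ and using \eqref{key}, we find
\begin{align*}
\dot R-H+\nu|\delta\dot\eps|^2\le{}&
\big(2Kk^2\delta\eps-Wf'-\tilde U\delta f'\big):\delta\dot\eps
+\frac M2|\dot{\tilde q}|\,f|\delta q|^2\\
&+\dot{\tilde q}\,\delta f\,\delta P+\big(Bf'+\tilde q\,\delta P\,\delta f'\big):\dot{\tilde\eps}.
\end{align*}
By \eqref{coer}, the first term on the right is at most $\nu|\delta\dot\eps|^2+Ck^4R$. Moreover,
\[
f|\delta q|^2=\frac{(p\cdot\delta E-\tilde q\,\delta f)^2}{f}\le Ck^2R,
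\]
and the last two terms are at most $Ck(|\dot{\tilde q}|+|\dot{\tilde\eps}|)R$.
\end{proof}

\section{Oscillations of a piezoelectric body of arbitrary shape}\label{s:ex}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain and $\Omega_T=\Omega\times(0,T)$. The body is clamped on $\Gamma_u\subset\partial\Omega$ and carries electrodes on $\Gamma_e\subset\partial\Omega$. Each of these sets is either empty or of positive surface measure. Put
\[
X=\{w\in W^{1,2}(\Omega)^3:w=0\text{ on }\Gamma_u\},\qquad
V=\{z\in W^{1,2}(\Omega):z=0\text{ on }\Gamma_e\}.
\]
If $\Gamma_e=\emptyset$, we require instead that the elements of $V$ have zero mean. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^3$ onto the closed subspace $\calG=\nabla V$. The data are
\begin{equation}\label{data}
\begin{gathered}
u^0\in X,\qquad u^1\in L^2(\Omega)^3,\qquad s\in L^2(0,T;X'),\\
D^*\in W^{1,2}(0,T;L^2(\Omega)^3),\qquad
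E^*=\nabla\phi^*,\quad\phi^*\in W^{1,2}(0,T;W^{1,2}(\Omega)).
\end{gathered}
\end{equation}
The functional $s$ collects body forces and tractions, and $\phi^*$ prescribes the potential on the electrodes. The field $D^*$ represents the free charges: $\operatorname{div}D^*$ is the volume charge, and the normal component of $D$ is that of $D^*$ outside $\Gamma_e$. The Gauss law of \cite{KK} corresponds to $\operatorname{div}D^*=0$.

By a \emph{solution} of \eqref{law}, \eqref{balance} we mean a pair
\[
u\in W^{1,2}(0,T;X)\ \text{ with }\ u_{tt}\in L^2(0,T;X'),\qquad E\in W^{1,2}(0,T;L^2(\Omega)^3),
\]
such that, with $\sigma$ and $D$ given by \eqref{law} for a.e.\ $x\in\Omega$,
\begin{gather}
\rho\langle u_{tt},w\rangle+\int_\Omega\sigma:\nabla_sw\dd x=\langle s,w\rangle
\ \text{ a.e., }\forall w\in X,\qquad u(0)=u^0,\ \ u_t(0)=u^1,\label{mom}\\
E(t)-E^*(t)\in\calG,\qquad\Pi\big(D(t)-D^*(t)\big)=0\qquad\forall t\in[0,T].\label{gauss}
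\end{gather}
Note that $\sigma,\dot D\in L^2(\Omega_T)$, the latter by \eqref{rates}. The value $\calP[q](0)$ is a nondecreasing Lipschitz function of $q(0)$. Hence at $t=0$, \eqref{gauss} is a strongly monotone Lipschitz equation in $\calG$. It determines a unique initial field $E(0)=E^0$.

\begin{theorem}\label{t:ex}
Let Hypothesis \ref{h:2} hold. For every $T>0$ and all data \eqref{data}, Problem \eqref{mom}--\eqref{gauss} has a solution.
\end{theorem}

\begin{theorem}\label{t:ws}
Let Hypothesis \ref{h:2} hold, and let $(\tilde u,\tilde E)$ be a solution such that $p\cdot E^0\in L^\infty(\Omega)$ and
\begin{equation}\label{strong}
\int_0^T\big(\|p\cdot\tilde E_t\|_{L^\infty(\Omega)}+\|\nabla_s\tilde u_t\|_{L^\infty(\Omega)}\big)\dd t<\infty .
\end{equation}
Then there is no other solution with the same data.
\end{theorem}

In the proof of existence, the reference process will be the weak limit of approximate solutions, for which \eqref{strong} is not available. However, its rates are integrable in time at almost every point. The next lemma shows that this is enough for compactness.

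\begin{lemma}\label{l:loc}
Let $H_n$ be a bounded sequence in $L^1(\Omega_T)$ such that
\begin{itemize}
\item[\rm(a)] $\int_{\Omega_T}\varphi H_n\to0$ for every $\varphi\in C_c^\infty(\Omega\times[0,T))$;
\item[\rm(b)] $\int_0^tH_n(x,\tau)\dd\tau\ge-G_n(x)$ for a.e.\ $x$ and all $t$, where $G_n\ge0$ is an equi-integrable sequence on $\Omega$.
\end{itemize}
Let $a\ge0$ and $R_n\ge0$ be measurable on $\Omega_T$. Assume that for a.e.\ $x$ we have $a(x,\cdot)\in L^1(0,T)$, $R_n(x,\cdot)\in W^{1,1}(0,T)$, $R_n(x,0)=0$, and $\partial_tR_n\le H_n+aR_n$. Then $R_n\to0$ in measure on $\Omega_T$.
\end{lemma}

\begin{proof}
Put $A(x,t)=\int_0^ta(x,\tau)\dd\tau$. By Lusin's theorem for the mapping $x\mapsto A(x,\cdot)\in C[0,T]$, there is a compact set $\Sigma\subset\Omega$, with $|\Omega\setminus\Sigma|$ as small as we wish, such that $A$ is continuous on $\Sigma\times[0,T]$. Extend $\expe^{-A}$ from this set to a continuous function $w_0:\overline\Omega\times[0,T]\to[0,1]$, and put
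\[
w(x,t)=(T-t)\min_{\tau\le t}w_0(x,\tau),\qquad J_n(x)=\int_0^Tw(x,t)H_n(x,t)\dd t .
\]
The function $w$ is continuous, nonincreasing in $t$, and zero at $t=T$. Integration by parts and (b) give $J_n\ge-TG_n$ a.e.\ in $\Omega$.

For $x\in\Sigma$ we have $w=(T-t)\expe^{-A}$ and $\partial_t(\expe^{-A}R_n)\le\expe^{-A}H_n$. Hence $\int_0^T\expe^{-A}R_n\dd t\le J_n$ there. For any $\chi\in C_c(\Omega)$ with $1_\Sigma\le\chi\le1$, it follows that
\[
\int_\Sigma\int_0^T\expe^{-A}R_n\dd t\dd x\le\int_{\Omega_T}\chi wH_n+T\int_{\{\chi>0\}\setminus\Sigma}G_n\dd x .
\]
The first term on the right tends to zero, because $\chi w$ is a uniform limit of functions admissible in (a). The second is small, uniformly in $n$, when $|\{\chi>0\}\setminus\Sigma|$ is small. Thus $R_n\to0$ in $L^1(\Sigma\times(0,T))$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Here $|\cdot|_2$ denotes the norm of $L^2(\Omega)$, and $C$ may also depend on $\Omega$, $T$ and the data.

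\emph{Step 1: Approximation.} For $\eta>0$, we couple \eqref{mom} with
\begin{equation}\label{approx}
\eta\dot Z+\Pi(D-D^*)=0,\qquad Z=E-E^*,\qquad E(0)=E^0 .
\end{equation}
Let $(\hat u,\hat E)\in W^{1,2}(0,T;X\times L^2(\Omega)^3)$ have the initial value $(u^0,E^0)$. Evaluate $D$ and $\sigma-\nu\dot\eps$ at this pair, and insert the results into \eqref{mom} and \eqref{approx}. By Korn's inequality, \eqref{mom} becomes a linear parabolic equation for $u_t$, while \eqref{approx} is solved by integration. This defines a mapping $(\hat u,\hat E)\mapsto(u,E)$.

For the difference of two images put $y(t)=\int_0^t(\|\delta u_t\|_X^2+|\delta E_t|_2^2)\dd\tau$, and define $\hat y$ likewise for the difference of the arguments. The parabolic energy estimate, \eqref{lip}, and the pointwise bound
\[
\max_{[0,t]}\big(|\delta\hat\eps|+|\delta\hat E|\big)^2\le2T\int_0^t\big(|\delta\hat\eps_t|^2+|\delta\hat E_t|^2\big)\dd\tau
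\]
give $y(t)\le C_\eta\int_0^t\hat y\dd\tau$. Hence some iterate of the mapping is a contraction. The fixed point solves \eqref{mom}, \eqref{approx}, and $Z(t)\in\calG$ for all $t$.

\emph{Step 2: Estimates independent of $\eta$.} By \eqref{rates}, equation \eqref{approx} can be differentiated in time. By the choice of $E^0$, we have $\dot Z(0)=0$. Testing the differentiated equation by $\dot Z$ yields
\[
\int_0^t\!\!\int_\Omega(\dot D-\dot D^*)\cdot(\dot E-\dot E^*)\dd x\dd\tau=-\frac\eta2|\dot Z(t)|_2^2\le0 .
\]
Using \eqref{rates} again, we obtain
\begin{equation}\label{Edot}
\int_0^t|\dot E|_2^2\dd\tau\le C\Big(1+\int_0^t|\dot\eps|_2^2\dd\tau\Big).
\end{equation}
In particular, $|\eps(t)|_2^2+|E(t)|_2^2$ obeys a bound of the same form. We test \eqref{mom} by $u_t$ and use Korn's inequality and the boundedness of $Uf'$. This gives
\[
|u_t(t)|_2^2+\int_0^t|\dot\eps|_2^2\dd\tau\le C\Big(1+\int_0^t\big(|u_t|_2^2+|\eps|_2^2+|E|_2^2\big)\dd\tau\Big),
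\]
and Gronwall's lemma bounds the left-hand side. Hence, along a sequence $\eta_n\to0$, the approximate solutions satisfy
\[
\begin{aligned}
&u_n\rightharpoonup u\ \text{ in }W^{1,2}(0,T;X),&&\ddot u_n\rightharpoonup\ddot u\ \text{ in }L^2(0,T;X'),\\
&(E_n,D_n)\rightharpoonup(E,\bar D)\ \text{ in }W^{1,2}(0,T;L^2(\Omega)^6),\qquad&&\sigma_n\rightharpoonup\bar\sigma\ \text{ in }L^2(\Omega_T).
\end{aligned}
\]
The limits satisfy \eqref{mom}--\eqref{gauss} with $\bar\sigma,\bar D$ in place of $\sigma,D$. Let $q,P,U,\sigma,D$ be computed from $(\eps,E)$ by \eqref{law}. It remains to prove that $\bar\sigma=\sigma$ and $\bar D=D$.

\emph{Step 3: The relative power.} The sequence
\[
H_n=(\dot D_n-\dot D)\cdot(E_n-E)+(\sigma_n-\sigma):(\dot\eps_n-\dot\eps)
\]
is bounded in $L^1(\Omega_T)$. We check the conditions of Lemma \ref{l:loc}.

In (a), we may replace $D,\sigma$ by $\bar D,\bar\sigma$, since $E_n-E$ and $\dot\eps_n-\dot\eps$ tend weakly to zero. Write $E_n-E=\nabla z_n$. Then $z_n(0)=0$ and $z_n\rightharpoonup0$ in $W^{1,2}(0,T;V)$, so that $z_n\to0$ in $L^2(\Omega_T)$. We have $\nabla(\varphi z_n)\in\calG$ and $\Pi(\dot D_n-\dot{\bar D})=-\eta_n\ddot Z_n$. Therefore
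\[
\int_{\Omega_T}\varphi\,(\dot D_n-\dot{\bar D})\cdot\nabla z_n
=\eta_n\int_{\Omega_T}\dot Z_n\cdot\partial_t\nabla(\varphi z_n)
-\int_{\Omega_T}z_n(\dot D_n-\dot{\bar D})\cdot\nabla\varphi\ \longrightarrow\ 0 .
\]
Next, $v_n=\dot u_n-\dot u$ vanishes at $t=0$ and tends to zero in $L^2(\Omega_T)$ by the Aubin--Lions lemma. Testing the difference of the momentum balances by $\varphi v_n$, we get
\[
\int_{\Omega_T}\varphi\,(\sigma_n-\bar\sigma):\nabla_sv_n
=\frac\rho2\int_{\Omega_T}\varphi_t|v_n|^2
-\int_{\Omega_T}(\sigma_n-\bar\sigma):(v_n\otimes\nabla\varphi)\ \longrightarrow\ 0 .
\]
This proves (a).

By \eqref{thermo}, $\int_0^t(\dot D_n\cdot E_n+\sigma_n:\dot\eps_n)\dd\tau\ge-F(x,0)$, where $F(\cdot,0)\in L^1(\Omega)$ does not depend on $n$. Thus (b) holds with
\[
G_n=F(\cdot,0)+\int_0^T\Big(|\dot D_n||E|+|\dot D|(|E_n|+|E|)+|\sigma_n||\dot\eps|+|\sigma|(|\dot\eps_n|+|\dot\eps|)\Big)\dd t .
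\]
In each product, one factor is bounded in $L^2(\Omega_T)$ and the other is a fixed element of $L^2(\Omega_T)$. Hence $G_n$ is equi-integrable.

\emph{Step 4: Identification of the limit.} For a.e.\ $x$, apply Proposition \ref{p:rel} to the process $(\eps_n,E_n)(x,\cdot)$, with the reference process $(\eps,E)(x,\cdot)$ and $k(x)=1+\max_t|q(x,t)|$. The coefficient
\[
a=Ck^4(1+|\dot q|+|\dot\eps|)
\]
is independent of $n$ and integrable in $t$ for a.e.\ $x$. By Lemma \ref{l:loc}, the relative energies $R_n$ tend to zero in measure. Hence $\eps_n\to\eps$, $E_n\to E$ and $B_n\to0$ in measure. By \eqref{coer}, also $P_n\to P$ and $U_n\to U$ in measure. Since $P_n$, $U_n$ and $f'$ are bounded, $P_n\to P$ and $U_nf'(\eps_n)\to Uf'(\eps)$ in $L^2(\Omega_T)$. The remaining terms of $\sigma$ and $D$ in \eqref{law} are linear, so $\bar\sigma=\sigma$ and $\bar D=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ws}]
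By assumption, $\tilde q$ is bounded on $\Omega_T$. As $f(\tilde\eps)\dot{\tilde q}=p\cdot\tilde E_t-\tilde qf'(\tilde\eps):\dot{\tilde\eps}$, the function $t\mapsto\|\dot{\tilde q}(t)\|_{L^\infty(\Omega)}$ is integrable. Let $(u,E)$ be any solution, and use Proposition \ref{p:rel} with $k$ independent of $x$.

By \eqref{gauss}, $\int_\Omega\delta\dot D\cdot\delta E\dd x=0$. By \eqref{mom}, $\int_\Omega\delta\sigma:\delta\dot\eps\dd x=-\frac\rho2\frac{\dd}{\dd t}|\delta u_t|_2^2$. Integrating \eqref{rel} over $\Omega$, we thus obtain
\[
\frac{\dd}{\dd t}\Big(\frac\rho2|\delta u_t|_2^2+\int_\Omega R\dd x\Big)\le\alpha(t)\int_\Omega R\dd x
\]
with $\alpha\in L^1(0,T)$. Gronwall's lemma gives $\delta u_t=0$ and $R=0$.
\end{proof}

\section{Spontaneous polarization and loss of uniqueness}\label{s:non}

Condition \eqref{strong} cannot be omitted, even for a homogeneous material without electromechanical coupling.

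\begin{theorem}\label{t:non}
Let $\Omega$ be the unit ball, $\Gamma_e=\partial\Omega$, $\kappa=I$, $\bfe=0$, $f\equiv1$, $p=(0,0,1)$, and let $u^0,u^1,s,\phi^*$ vanish. There exist a compactly supported Lipschitz density $\psi\ge0$, even in $v$, a time $T>0$, and a field $D^*$, such that Problem \eqref{mom}--\eqref{gauss} has two solutions $(0,E_1)$ and $(0,E_2)$. The fields $D^*,E_1,E_2$ vanish at $t=0$ and belong to
\[
L^\infty(\Omega_T)\cap C^\infty([0,T];L^\gamma(\Omega))\qquad\text{for all }\gamma<\infty .
\]
The polarization $\calP[p\cdot E_1]$ is identically zero, whereas $\calP[p\cdot E_2](\cdot,t)\ne0$ for every $t>0$.
\end{theorem}

The idea of letting a perturbation emerge from infinitely small scales under a suitable forcing is taken from Vishik's work on the Euler equations \cite{Vi}. The amplification mechanism resembles Bennet's doubler of electricity \cite{Ben}. A small polarized region induces, in many small increments, two interlaced regions of opposite polarization whose fields almost cancel. When one of the two and the original region are depolarized, a copy of the original region remains, twice as large.

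Let $\mathcal N(x)=1/(4\pi|x|)$. A polarization $mp$ with $m\in C_c^\infty(\R^3)$ generates in $\R^3$ a field whose third component is
\[
Sm=\partial_3^2(\mathcal N*m).
\]
The operator $S$ has the Fourier multiplier $-\zeta_3^2/|\zeta|^2$ and commutes with dilations. Outside the support of $m$, we have $Sm=\calK*m$ with $\calK(x)=(3x_3^2-|x|^2)/(4\pi|x|^5)$.

By a \emph{cell} we mean a nonzero function $\omega\ge0$ in $C_c^\infty(\R^3\setminus\{0\})$, together with a cut-off $\chi_\omega\in C_c^\infty(\R^3\setminus\{0\})$ such that $0\le\chi_\omega\le1$ and $\chi_\omega=1$ on $\operatorname{supp}\omega$. We put $[\omega]=\operatorname{supp}\chi_\omega$, and write $\hat\omega(x)=\omega(x/2)$ for the dilated cell.

\begin{lemma}\label{l:cells}
There exist $c>0$, $N\in\mathbb N$ and cells $\beta_\pm,\gamma_\pm$ with the following properties. The sets $2^n[\beta_\pm]$, $2^n[\gamma_\pm]$, $n\in\mathbb Z$, are pairwise disjoint. If $a_0,a_+,a_-\in[0,1]$ and $|a_+-a_-|\le1/N$, then the functions
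\[
m_\pm=\beta_+^2+a_0\gamma_\pm^2+a_+\hat\beta_+^2-a_-\hat\beta_-^2
\]
satisfy $Sm_\pm\ge c$ on $[\gamma_\pm]$. If moreover $a_0=1$, then $\pm Sm_\pm\ge c$ on $[\hat\beta_\pm]$.
\end{lemma}

\begin{proof}
Take $y=(1,1,1)$, $z_+=(2,2,\frac52)$ and $z_-=(\frac32,2,2)$. These points lie on different rays from the origin, and
\[
\calK(2y-y)=0,\qquad\calK(z_\pm-y)>0,\qquad\pm\calK(2y-z_\pm)>0 .
\]
Choose $\tau_0,c_1>0$ so small that the balls $\BB(y,\tau_0)$, $\BB(z_\pm,\tau_0)$ and their dyadic dilates are pairwise disjoint, and
\[
\begin{aligned}
\calK(x-x')&\ge3c_1&&\text{for }x\in\BB(z_\pm,\tau_0),\ x'\in\BB(y,\tau_0),\\
\pm\calK(x-x')&\ge3c_1&&\text{for }x\in\BB(2y,2\tau_0),\ x'\in\BB(z_\pm,\tau_0).
\end{aligned}
\]
Take cells with $[\gamma_\pm]\subset\BB(z_\pm,\tau_0)$ and $\int\gamma_+^2=\int\gamma_-^2=c_2\le1$, of amplitude so small that $\|S\gamma_\pm^2\|_\infty\le c_1$. Put $c=c_1c_2$. Then choose $\tau\le\tau_0$ such that $|\calK(x-x')|\le c$ for $x\in\BB(2y,2\tau)$, $x'\in\BB(y,\tau)$.

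Let $\chi_0\in C_c^\infty(\BB(y,\tau))$ be nonnegative and nonzero. Let $h\ge0$ be a nonzero smooth $2\pi$-periodic function supported in $(0,\pi)+2\pi\mathbb Z$. Put
\[
\beta_+(x)=\lambda\chi_0(x)h(\ell x_1),\qquad\beta_-(x)=\lambda\chi_0(x)h(\ell x_1+\pi),
\]
where $\lambda$ is determined by $\int\beta_+^2=1$. The supports are disjoint, and $\lambda$ stays bounded as $\ell\to\infty$. The function $h^2-h^2(\cdot+\pi)$ has zero mean and summable Fourier coefficients $h_j$. Denoting the Fourier transform by $\mathcal F$, we have
\[
\|S(\beta_+^2-\beta_-^2)\|_\infty\le C\sum_{j\ne0}|h_j|\int_{\R^3}|\mathcal F(\chi_0^2)(\zeta)|\,
\frac{\zeta_3^2}{(\zeta_1+j\ell)^2+\zeta_2^2+\zeta_3^2}\dd\zeta .
\]
By dominated convergence, this tends to zero as $\ell\to\infty$. Fix $\ell$ for which it is at most $c/2$, and choose cut-offs for $\beta_\pm$ with disjoint supports in $\BB(y,\tau)$. Finally, choose $N$ with $\|S\beta_+^2\|_\infty\le Nc/2$. Then
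\[
\|S(a_+\hat\beta_+^2-a_-\hat\beta_-^2)\|_\infty\le a_-\frac c2+|a_+-a_-|\frac{Nc}2\le c .
\]
On $[\gamma_\pm]$ it follows that $Sm_\pm\ge3c_1-c_1-c\ge c$. On $[\hat\beta_\pm]$, if $a_0=1$, we get $\pm Sm_\pm\ge-c+3c_1c_2-c=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
The mechanical equation is satisfied by $u=0$, so only the Gauss law has to be considered.

\emph{Step 1: The density.} Let $\mathcal M$ be the set of linear combinations of $\beta_+^2,\gamma_\pm^2,\hat\beta_\pm^2$ with coefficients in $[-1,1]$, and put $L=1+\max_{m\in\mathcal M}\|Sm\|_\infty$. Choose $\Lambda$ so large that $\omega/\Lambda\le\min\{L,c/2\}$ for all the cells $\omega$. Take nondecreasing functions $h_1\in C^{1,1}(\R)$ and $h_2\in C^\infty(\R)$ such that
\[
\begin{aligned}
&h_1(y)=\Lambda^2\big((y-3L)^+\big)^2\ \text{ for }y\le4L,\qquad&&h_1\text{ is constant on }[5L,\infty),\\
&h_2=0\ \text{ on }(-\infty,-2L],&&h_2=1\ \text{ on }[-L,\infty).
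\end{aligned}
\]
Put
\[
\psi(r,v)=2h_1'(|v|+r)\,h_2'(|v|-r).
\]
This density vanishes for $|v|<L/2$ and has the stated properties. The operator $\calP$ is odd.

For inputs with $q(0)=0$ and $q\ge-3L$, only the relays with $v>0$ contribute. In terms of their thresholds $v+r$ and $v-r$, they are distributed with the product density $h_1'\otimes h_2'$. This gives three rules.
\begin{itemize}
\item[(R1)] If $|q|\le3L$ at all times, then $\calP[q]=0$.
\item[(R2)] If all relays are off at time $t_0$ and $q\ge-L$ on $[t_0,t]$, then $\calP[q](t)=h_1(\max_{[t_0,t]}q)$.
\item[(R3)] If, from a state as in (R2), $q$ decreases monotonically from $0$ to $-2L$, then the output is multiplied by $h_2(q)$. At the end all relays are off.
\end{itemize}

\emph{Step 2: Two operations.} We assign the sign $\varsigma=-1$ to $\beta_-$ and its dilates, and $\varsigma=1$ to the other cells. A cell $\omega$ is \emph{at level} $a\in[0,1]$ if the polarization on $[\omega]$ equals $\varsigma a\omega^2$. We act on one cell at a time by an input $Q(x,t)$ supported in $[\omega]$. All transitions below are smooth, monotone, and constant near their endpoints.

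To \emph{charge} $\omega$ from level $a'$ to level $a''>a'$, we use
\[
Q=\varsigma\,\theta(t)\big(3L\chi_\omega+\Lambda^{-1}\vartheta(t)\,\omega\big).
\]
First $\theta$ goes from $0$ to $1$ with $\vartheta=\sqrt{a'}$. Then $\vartheta$ goes to $\sqrt{a''}$, and finally $\theta$ returns to $0$. By (R2), the level is $\vartheta(t)^2$ throughout.

To \emph{erase} $\omega$, we use $Q=-2\varsigma L\theta(t)\chi_\omega$, where $\theta$ goes from $0$ to $1$ and back. By (R3), the level decreases smoothly to zero and stays there.

\emph{Step 3: One period.} Suppose that $\beta_+$ is at level $1$ and all other cells are at level $0$. For $j=1,\dots,N$, perform the following three operations, first with the upper and then with the lower signs:
\begin{enumerate}
\item charge $\gamma_\pm$ from $0$ to $1$;
\item charge $\hat\beta_\pm$ from $(j-1)/N$ to $j/N$;
\item erase $\gamma_\pm$.
\end{enumerate}
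Afterwards, erase $\beta_+$ and $\hat\beta_-$.

Placing these finitely many operations in the time interval $[0,1]$, we obtain a smooth input $Q^0$ and a smooth polarization $m^0$. They satisfy $m^0(\cdot,t)\in\mathcal M\setminus\{0\}$ for all $t$. Near $t=0$ we have $(Q^0,m^0)=(0,\beta_+^2)$, and near $t=1$ we have $(Q^0,m^0)=(0,\hat\beta_+^2)$. By Lemma \ref{l:cells},
\begin{equation}\label{sign}
\varsigma\,Sm^0\ge c\quad\text{on }[\omega]\text{ while }\omega\text{ is being charged.}
\end{equation}

\emph{Step 4: The cascade.} Let $T=1/n_0$, where $n_0$ will be large. Put $Q=m=0$ at $t=0$, and for $n\ge n_0$ define
\[
(Q,m)(x,t)=(Q^0,m^0)\big(2^nx,\ n(n+1)t-n\big),\qquad\frac1{n+1}\le t\le\frac1n .
\]
The pieces fit together smoothly, since $\hat\beta_+(2^nx)=\beta_+(2^{n-1}x)$. Each point $x$ lies in at most one of the sets $2^{-n}[\omega]$. So $Q(x,\cdot)$ vanishes for small $t$ and consists of finitely many operations. Each cell $\beta_+(2^n\cdot)$ which is used in period $n$ was charged to level $1$ in the preceding period $n+1$. Therefore $\calP[Q]=m$.

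In what follows, $t$ belongs to period $n$. Fix $\chi^*\in C_c^\infty(\Omega)$ equal to $1$ on $\BB(0,\frac12)$, and put
\[
\phi_2(x,t)=\chi^*(x)\int_{-\infty}^{x_3}Q(x_1,x_2,z,t)\dd z,\qquad q_2=\partial_3\phi_2 .
\]
For large $n_0$, the functions $Q$ and $m$ are supported in $\BB(0,\frac12)$, and $q_2=Q$ in this ball. Outside it, $q_2=O(2^{-n})$, so we may assume $|q_2|\le L$ there. With (R1), we conclude that $\calP[q_2]=m$ in $\Omega$.

Let $\phi_m(\cdot,t)\in W^{1,2}_0(\Omega)$ solve $\Delta\phi_m=-\partial_3m$. It differs from $\partial_3\mathcal N*m$ by a harmonic function whose boundary values are $O(8^{-n})$ in $C^2(\partial\Omega)$. Hence $\nabla\phi_m$ is bounded uniformly in $n$, and
\[
d:=\partial_3\phi_m=Sm+O(8^{-n})\quad\text{uniformly in }\Omega .
\]
We take $n_0$ so large that the error is at most $\min\{1,c/2\}$. Then $|d|\le L$. By \eqref{sign} and dilation invariance, $\varsigma d\ge c/2$ on any cell that is being charged.

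Put $\phi_1=\phi_2-\phi_m$ and $q_1=\partial_3\phi_1=q_2-d$. On a cell that is being charged,
\[
-L\le\varsigma q_1\le3L+\frac c2-\frac c2=3L .
\]
Everywhere else $|q_2|\le2L$, so that $|q_1|\le3L$.

\emph{Step 5: Conclusion.} Put $E_i=\nabla\phi_i$ and $D^*=E_1$. In period $n$, the field $\nabla\phi_2$ and its derivatives with respect to the rescaled time are bounded uniformly in $n$. They are supported in a set of measure $O(4^{-n})$. The field $\nabla\phi_m$ and its derivatives with respect to the rescaled time are also uniformly bounded, and their $L^2$ norms are $O(8^{-n/2})$. Hence $E_1,E_2$ are bounded, and
\[
\|\partial_t^jE_i(t)\|_{L^\gamma(\Omega)}\le C_j\,n^{2j}\,4^{-n/\gamma}\qquad(j\ge0,\ 2\le\gamma<\infty).
\]
The right-hand side decays faster than any power of $t$, which proves the asserted regularity and $E_i(0)=0$.

By (R1), $\calP[q_1]=0$. The dielectric displacements are therefore $D_1=E_1=D^*$ and $D_2=E_2+mp=D^*+\nabla\phi_m+mp$. Since $\operatorname{div}(\nabla\phi_m+mp)=0$ and $\phi_i=0$ on $\partial\Omega$, both pairs satisfy \eqref{gauss}. They are different, because their polarizations are $0$ and $m$.
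\end{proof}

\begin{remark}
Theorem \ref{t:non} shows that $L^\infty(\Omega)$ in \eqref{strong} cannot be replaced by $L^\gamma(\Omega)$ for any finite $\gamma$. The integrability in time is also sharp. If period $n$ is placed in $[2^{-n-1},2^{-n}]$ instead, the same estimates give two solutions with $E_i\in W^{1,\infty}(0,T;L^2(\Omega)^3)$ and $\|\partial_tE_i(t)\|_{L^\infty(\Omega)}\le C/t$.
\end{remark}

\begin{remark}
Two questions remain open. One is whether uniqueness holds without \eqref{strong} when $\operatorname{div}D^*=0$. The other is whether Theorem \ref{t:ex} extends to discontinuous densities, such as the one used for the simulations in \cite{KK}. Hypothesis \ref{h:2}(ii) enters our existence proof only through \eqref{key}.
\end{remark}

\end{document}
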